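\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\Norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\argmin}{argmin}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
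\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{An Optimal Berry--Esseen Bound for Regularized M-Estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the rate of normal approximation for linear functionals of a
regularized empirical-risk minimizer $\hat\theta\in\R^p$ computed from $n$
independent vectors that satisfy a Poincar\'e inequality. If
$\sqrt n\,u^\top\hat\theta$ has standard deviation $\sigma$, then its
standardization lies within $C\log^3(e+1/\sigma)/(\sigma\sqrt n)$ of the
standard normal law, both in total variation and in Wasserstein distance. The
losses are convex, the regularizer is strongly convex, and their Hessians are
Lipschitz. The dimension is arbitrary for uniformly convex losses, and
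$p=O(n)$ otherwise. For nondegenerate statistics the rate is $n^{-1/2}$, which
is optimal. Examples show that neither the factor $1/\sigma$ nor the logarithm
can be dropped, and that H\"older Hessians give slower rates. The proof
controls a Stein kernel built from the martingale increments of the statistic
along a random ordering of the sample.
\end{abstract}

\section{Introduction}

Given independent random vectors $x_1,\ldots,x_n\in\R^p$, convex losses
$L_1,\ldots,L_n$ and a strongly convex regularizer $\rho$, consider the
estimator
\[
    \hat\theta
    =\argmin_{\theta\in\R^p}
    \left\{\frac1n\sum_{i=1}^nL_i(x_i^\top\theta)+\rho(\theta)\right\}.
\]
Ridge regression and penalized versions of robust and logistic regression are
of this type. We ask how far the law of a fixed projection $u^\top\hat\theta$
is from a Gaussian. For fixed $p$ the limit theory goes back to
Huber~\cite{Huber}. Portnoy~\cite{Portnoy} and He--Shao~\cite{HeShao} extended
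it to slowly growing $p$.

When $p$ is comparable to $n$, most results use a specific model for the design.
It is Gaussian in Donoho--Montanari~\cite{DM}, Sur--Cand\`es~\cite{SC} and
Bellec--Shen--Zhang~\cite{BSZ}, it is built from independent entries in
El Karoui~\cite{EK}, and it is fixed in Lei--Bickel--El Karoui~\cite{LBE}. The
work closest to ours is that of Louart~\cite{Louart}, where the columns only
have bounded means and satisfy a Poincar\'e inequality. Theorem~2.1 of that
paper gives the Wasserstein rate $(\log n)^{13}n^{-1/2}$.\footnote{The abstract
and introduction of~\cite{Louart} state the slower rate $(\log n)^7n^{-1/4}$.
We compare with the theorem.} It requires $p=O(n)$, a quadratic regularizer, a
uniformly convex loss with bounded derivatives of orders two to four, and a
variance of order $1/n$. More recently, Zhang--Louart--Tiomoko--Liao~\cite{ZLTL}
treated nonsmooth penalties, with an error that is averaged over a random test
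direction. They also show that a fixed coordinate of the Lasso need not be
asymptotically normal.

We keep the assumption of~\cite{Louart} on the data and obtain the optimal
rate. Let $u$ be deterministic with $|u|\le1$, let $\sigma^2$ be the variance of
$\sqrt n\,u^\top\hat\theta$, and let $W$ be the standardized statistic. We prove
that
\[
    \dTV(W,\cN)+d_W(W,\cN)\le C\,\frac{\log^3(e+1/\sigma)}{\sigma\sqrt n}.
\]
In the setting of~\cite{Louart}, this removes all logarithms and adds total
variation, hence also the Kolmogorov distance. The setting is wider as well. The
regularizer need not be quadratic, and Lipschitz Hessians are the only
smoothness needed. Either one of the two conditions, $p=O(n)$ or uniform
convexity of the losses, is enough. No lower bound on the variance is assumed:
the central limit theorem holds as soon as $\sigma\gg(\log n)^3/\sqrt n$, and we
show that it can fail when $\sigma\gtrsim(\log n)/\sqrt n$. We do not determine
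the best exponent of $\log(e+1/\sigma)$, which lies between $1$ and $3$.

The proof uses no second-order leave-one-out expansion. We represent each
martingale increment of the statistic by a vector field, with the construction
that Courtade--Fathi--Pananjady~\cite{CFP} introduced for Stein kernels. This
leads to an inequality in the spirit of Chatterjee's second-order Poincar\'e
inequality~\cite{Cha09}, valid for any product of measures with a spectral gap.
As in~\cite{Cha08}, we average over the order of the variables. The resulting
terms are bounded with the first-order leave-one-out approximation of El Karoui
and collaborators~\cite{EKetal,EK}, and with a weighted estimate of Agmon
type~\cite{Agmon} for the vector fields.

\tableofcontents

\section{Setting, assumptions, and main result}

\subsection{Notation}

We write $[n]=\{1,\ldots,n\}$. The symbol $|\cdot|$ denotes the Euclidean norm
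of a vector, the Frobenius norm of a matrix, or the length of an interval. We
also use the norms $|\cdot|_4$, $|\cdot|_\infty$ and $|\cdot|_\op$. The
entrywise product is $\odot$, and $\Norm{Z}_{L^k}=\E[|Z|^k]^{1/k}$.

Let $X=(x_1,\ldots,x_n)\in\R^{p\times n}$. The operators $\E_i$, $\Var_i$ and
$\Cov_i$ integrate over $x_i$ alone, and $\Delta_i=\mathrm{Id}-\E_i$. For a
function $F$ of $X$, $\nabla_iF$ is the gradient in $x_i$, and $\nabla F$ is the
matrix with these columns. The Hessian $H=\nabla^2F$ has $p\times p$ blocks
$H_{ji}$. It maps a matrix $B$ with columns $B_i$ to the matrix $HB$ with
columns $(HB)_j=\sum_iH_{ji}B_i$.

With $\cN$ a standard normal variable, set
\[
    \dTV(W,\cN)=\sup_{0\le h\le1}|\E h(W)-\E h(\cN)|,
    \qquad
    d_W(W,\cN)=\sup_{\mathrm{Lip}(h)\le1}|\E h(W)-\E h(\cN)|.
\]
The first supremum is unchanged if $h$ is required to be continuous.

All assumptions are stated with a single constant $K\ge1$. Constants $C$ depend
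only on $K$, constants $C_k$ on $K$ and $k$, and exponents $c$ are absolute.
They may change from line to line.

\subsection{Setting}

Let $\Psi_X(\theta)=\frac1n\sum_iL_i(x_i^\top\theta)+\rho(\theta)$, where
$L_i$ and $\rho$ are deterministic, and let $\hat\theta$ be the minimizer of
$\Psi_X$.

\begin{assumption}[Columns]\label{ass:data}
The $x_i$ are independent, $|\E x_i|\le K$, and
$\Var f(x_i)\le K\,\E|\nabla f(x_i)|^2$ for all $i$ and all
$f\in C^1(\R^p)$.
\end{assumption}

\begin{assumption}[Losses]\label{ass:loss}
Each $L_i$ is $C^2$, with $|L_i'(0)|\le K$ and $0\le L_i''\le K$, and $L_i''$ is
$K$-Lipschitz.
\end{assumption}

\begin{assumption}[Regularizer]\label{ass:rho}
The function $\rho$ is $C^2$, $\nabla^2\rho\succeq K^{-1}I_p$, and
$\nabla^2\rho$ is $K$-Lipschitz in operator norm. The minimizer $\theta_0$ of
$\rho$ satisfies $|\theta_0|\le K$.
\end{assumption}

\begin{assumption}[Curvature or dimension]\label{ass:dim}
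Either (a) $L_i''\ge K^{-1}$ for all $i$, or (b) $p\le Kn$.
\end{assumption}

These conditions follow from Assumptions~2--6 of~\cite{Louart}. For a
deterministic $u\in\R^p$ with $|u|\le1$, put
\[
    F=\sqrt n\,u^\top\hat\theta,\qquad
    \sigma^2=\Var F,\qquad
    W=\frac{F-\E F}{\sigma},\qquad
    \ell_\sigma=\log(e+1/\sigma),
\]
the last two being defined when $\sigma>0$.

\subsection{Main result}

\begin{theorem}[Berry--Esseen bound for projections of the minimizer]
\label{thm:main}
Under Assumptions~\ref{ass:data}--\ref{ass:dim}, we have $\sigma\le C$. If
$\sigma>0$, then
\[
    \dTV(W,\cN)+d_W(W,\cN)\le\frac{C\,\ell_\sigma^3}{\sigma\sqrt n}.
\]
In particular, both distances are $O(n^{-1/2})$ when $\sigma^{-1}=O(1)$.
\end{theorem}

\begin{remark}[Random responses]
The theorem also holds for the minimizer of
$\frac1n\sum_iL_i(x_i^\top\theta-b_i)+\rho(\theta)$, provided the pairs
$(x_i,b_i)\in\R^{p+1}$ satisfy Assumption~\ref{ass:data}. Indeed, apply it in
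dimension $p+1$ with the regularizer $\rho(\theta)+\frac a2(\vartheta+1)^2$. The
constants are uniform in $a\ge1$. As $a\to\infty$, the minimizer tends to
$(\hat\theta,-1)$ pointwise, and in $L^2$ by the domination~\eqref{eq:basic}.
Both distances are lower semicontinuous under this convergence.
\end{remark}

The next three examples show that the statement is sharp. In all of them
$p=u=1$. We use that the exponential and Gaussian laws satisfy a Poincar\'e
inequality.

\begin{example}[The factor $1/(\sigma\sqrt n)$ is needed]
Take $L_i(z)=-z$ and $\rho(\theta)=\theta^2/2$. Let $x_1,\ldots,x_m$ be standard
exponential and let the other columns be zero. Then $\sigma^2=m/n$ and
\[
    \E\sin W=(1+1/m)^{-m/2}\sin\big(m\arctan(m^{-1/2})-\sqrt m\big).
\]
So for all $1\le m\le n$, both distances are at least a constant times
$m^{-1/2}=1/(\sigma\sqrt n)$.

The rate $n^{-1/2}$ is also optimal within the class of~\cite{Louart}. Take
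$L_i(z)=(z-1)^2/2$, the same $\rho$, and centered standard exponential $x_i$.
With $U=n^{-1/2}\sum_ix_i$ and $V=n^{-1/2}\sum_i(x_i^2-1)$, we have
$2F=U/(1+V/(2\sqrt n))$. Since $\E[UV]=2$ and $\E[U^2V]=O(n^{-1/2})$, it follows
that $W=U-(UV-2)/(2\sqrt n)+O_{L^2}(1/n)$. The formula above and the central
limit theorem for $(U,V)$ then give
\[
    \sqrt n\,\E\sin W\longrightarrow
    -\tfrac13e^{-1/2}-\E[(\cN^2-1)\cos\cN]=\tfrac23e^{-1/2}.
\]
\end{example}

\begin{example}[A logarithm is needed]
Let the $x_i$ be standard exponential, $\rho(\theta)=(\theta-1)^2/2$, and
$L_i'(z)=\phi(z-\log n)$, where $\phi(z)=\int_0^{\max(z,0)}\min(v,1)\,dv$. Then
\[
    1-\hat\theta=\frac1n\sum_ix_i\,\phi(x_i\hat\theta-\log n).
\]
If $\max_ix_i\le\log n$, then $\hat\theta=1$. This atom shows that
$\dTV(W,\cN)\ge(1-1/n)^n\to1/e$. With probability bounded away from zero, some
$x_j$ exceeds $\log n+2$. In that case, for large $n$, either
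$1-\hat\theta\ge(\log n)/n$, or $x_j\hat\theta\ge\log n+1$ and therefore
$1-\hat\theta\ge(\log n)/(2n)$. Hence $\sigma\sqrt n$ is at least a constant
times $\log n$. It follows that $\ell_\sigma^3$ cannot be replaced in
Theorem~\ref{thm:main} by $\ell_\sigma^\alpha$ with $\alpha<1$.
\end{example}

\begin{example}[Lipschitz Hessians are needed]
Fix $0<\alpha<1$. Let $\psi$ be the even $C^1$ function that equals
$|z|^{1+\alpha}$ on $[-1,1]$ and is affine on $[1,\infty)$. Take standard normal
$x_i$ and $L_i(z)=-z$, and let $\rho'$ be the inverse of $z\mapsto z+\psi(z)/4$.
All assumptions hold, except that $\rho''$ is only $\alpha$-H\"older. Up to an
exponentially small error in $L^2$, we have
$F=\cN+\frac14n^{-\alpha/2}|\cN|^{1+\alpha}$. Thus $\sigma=1+O(n^{-\alpha})$ and
\[
    \E\arctan W
    =\tfrac14n^{-\alpha/2}\Cov\big((1+\cN^2)^{-1},|\cN|^{1+\alpha}\big)
    +O(n^{-\alpha}).
\]
The covariance is negative, so both distances are at least of order
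$n^{-\alpha/2}$.
\end{example}

Theorem~\ref{thm:main} will follow from a general bound, which we now state.
Call a function of $X$ \emph{regular} if it is $C^\infty$ and all its
derivatives have polynomial growth. By Lemma~\ref{lem:field}, there are linear
operators $\cR_i$, acting on the variable $x_i$ only, which send a
square-integrable $g$ to an $\R^p$-valued field such that
\begin{equation}\label{eq:R}
    \Cov_i(g,f)=\E_i\ip{\cR_ig}{\nabla_if},
    \qquad
    \E_i|\cR_ig|^2\le K\Var_i(g).
\end{equation}
Here $f$ is any $C^1$ function whose gradient has polynomial growth.

Let $t=(t_1,\ldots,t_n)$ be independent uniform variables on $(0,1)$,
independent of $X$. They order the columns. For a regular function $F$, define
\[
    F_i=\E\big[F\mid t,\ (x_l)_{l:\,t_l\le t_i}\big],\qquad
    d_i=\Delta_iF_i,\qquad
    w_i=\cR_iF_i=\cR_id_i .
\]
For fixed $t$, the $d_i$ are the martingale increments of $F$. Hence
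\begin{equation}\label{eq:mass}
    \sum_i\E\big[|w_i|^2\mid t\big]\le K\Var F,
    \qquad
    \E[d_i^4\mid t]\le\E[(\Delta_iF)^4].
\end{equation}
For an interval $J\subset(0,1)$, let $w^J$ be the matrix with columns
$w_i\one_{\{t_i\in J\}}$. Let $\mathcal I$ be the family of the intervals
$(2^{-k-1},2^{-k})$ and $(1-2^{-k},1-2^{-k-1})$, $k\ge1$.

\begin{theorem}[Normal approximation under a spectral gap]\label{thm:stein}
Under Assumption~\ref{ass:data}, let $F$ be any regular function of $X$, with
variance $\sigma^2>0$, standardization $W$ and Hessian $H$. Let $\cA$ be an
event determined by $X$, and set
\begin{gather*}
    A^2=\sum_i\E\big[\one_\cA|\nabla_iF|^2|w_i|^2\big],
    \qquad
    \Gamma(J)^2=\E\big[\one_\cA|Hw^J|^2\big],\\
    R=n^2\max_i\Norm{\Delta_iF}_{L^4}
    \Norm{\one_{\cA^c}\big(|\nabla F|+|H|_\op\big)}_{L^4}.
\end{gather*}
Then, with the supremum taken over subintervals,
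\[
    \dTV(W,\cN)+d_W(W,\cN)
    \le\frac C{\sigma^2}
    \Big(A+\sum_{I\in\mathcal I}\sup_{J\subset I}\Gamma(J)+R\Big).
\]
\end{theorem}

The proof is in Appendix~\ref{app:stein}. For $F=\sqrt n\,u^\top\hat\theta$ and
a suitable event $\cA$, we will show that
\begin{enumerate}
    \item $\sigma\le C$ (Lemma~\ref{lem:derivatives});
    \item $R\le C/n$ and $A\le C\ell_\sigma^2\,\sigma/\sqrt n$
    (Corollary~\ref{cor:terms});
    \item $\Gamma(J)\le C\ell_\sigma^2\min(\sigma,|J|^{1/2})/\sqrt n$
    (Corollary~\ref{cor:terms}).
\end{enumerate}
Section~\ref{sec:prelim} bounds the first two derivatives of $F$.
Section~\ref{sec:loo} describes the effect of deleting one column.
Section~\ref{sec:sens} combines the two and concludes.

\section{Preliminary concentration and stability properties}\label{sec:prelim}

Assumptions~\ref{ass:data}--\ref{ass:dim} are in force throughout
Sections~\ref{sec:prelim}--\ref{sec:sens}.

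\subsection{Concentration of the data}

The following facts are known. The exponential bound is due to
Bobkov--Ledoux~\cite{BL}, and the last one follows
from~\cite[Theorem~1]{ALPT}. All of them are collected
in~\cite[Appendix~B]{Louart}.

\begin{lemma}[Concentration of the data]\label{lem:data}
Let $Z$ be the matrix $X$ or one of its columns. If $g$ is $1$-Lipschitz, then
$\E\exp(|g(Z)-\E g(Z)|/\sqrt K)\le6$. If $g$ is $C^1$, then
$\Var g(Z)\le K\E|\nabla g(Z)|^2$ and
\[
    \Norm{g(Z)-\E g(Z)}_{L^k}\le C_k\Norm{\nabla g(Z)}_{L^k},\qquad k\ge2.
\]
In particular, $\Norm{x_i^\top h}_{L^k}\le C_k|h|$ for deterministic $h$.
Finally, $\E|X|_\op\le C\sqrt{n+p}$.
\end{lemma}

Fix a case of Assumption~\ref{ass:dim} that holds, and define
\[
    \lambda=\lambda(X)=
    \begin{cases}
        1+n^{-1/2}|X^\top\theta_0|&\text{in case (a)},\\
        1+n^{-1/2}|X|_\op&\text{in case (b)}.
    \end{cases}
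\]
This function is $Kn^{-1/2}$-Lipschitz, and it does not increase when a column
is set to zero. By Lemma~\ref{lem:data},
\begin{equation}\label{eq:lambda}
    \E\lambda\le C,\qquad \Norm{\lambda-\E\lambda}_{L^k}\le C_kn^{-1/2}.
\end{equation}

\subsection{Control of the minimizer}

We measure vectors of $\R^p$ in the norm
\[
    |h|_X^2=|h|^2+\frac1n|X^\top h|^2 .
\]
Call a symmetric matrix \emph{admissible} if it has the form
$\frac1nX\diag(\alpha)X^\top+P$, where $P\succeq K^{-1}I_p$, all $\alpha_m\ge0$,
and moreover all $\alpha_m\ge K^{-1}$ in case (a). Every Hessian of $\Psi_X$ is
admissible, and so is every average of such Hessians.

\begin{lemma}[Stability of linear systems]\label{lem:linear}
If $Q$ is admissible and $Qh=\xi+\frac1nXa$, then
\[
    |h|_X\le K\lambda^2\big(|\xi|+n^{-1/2}|a|\big).
\]
\end{lemma}

\begin{proof}
In both cases $h^\top Qh\ge|h|_X^2/(K\lambda^2)$. On the other hand,
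$h^\top(\xi+\frac1nXa)\le|h|_X(|\xi|+n^{-1/2}|a|)$.
\end{proof}

From now on we write $\theta$ for $\hat\theta$ and set
\begin{gather*}
    r=X^\top\theta,\qquad s=(L_m'(r_m))_{m\in[n]},\qquad
    D=\diag(L_m''(r_m)),\\
    G=\nabla^2\Psi_X(\theta)^{-1},\qquad y=Gu,\qquad q=X^\top y .
\end{gather*}
We have $\nabla\Psi_X(\theta_0)=\frac1nXa$ with
$a=(L_m'(x_m^\top\theta_0))_m$ and $|a|\le C\lambda\sqrt n$. Apply
Lemma~\ref{lem:linear} to $\theta-\theta_0$, with the Hessian averaged over the
segment, and then to $y$. This gives
\begin{equation}\label{eq:basic}
    |\theta|_X+|y|_X\le C\lambda^3,\qquad |r|+|s|+|q|\le C\lambda^3\sqrt n .
\end{equation}

\begin{lemma}[Reduction to smooth objectives]\label{lem:smooth}
It suffices to prove Theorem~\ref{thm:main} when $L_i$ and $\rho$ are
$C^\infty$ and $F$ is regular.
\end{lemma}

\begin{proof}
Convolve $L_i$ and $\rho$ with smooth even probability densities supported in
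balls of radius $\varepsilon$. This preserves the bounds on the Hessians and
their Lipschitz constants. It changes $L_i'$ and $\nabla\rho$ by at most
$K\varepsilon^2$, uniformly. So the assumptions hold with $2K$ when
$\varepsilon$ is small. By strong convexity, the minimizer moves by at most
$K^2\varepsilon^2(1+\frac1n\sum_i|x_i|)$. Thus $F$ converges in $L^2$ as
$\varepsilon\to0$, and the bound of the theorem passes to the limit by lower
semicontinuity.

After smoothing, every derivative of $L_i$ or $\rho$ of order at least three is
bounded. Since $|G|_\op\le K$, implicit differentiation shows that $F$ is
regular.
\end{proof}

We work in this smooth setting from now on, so that $|L_i'''|\le K$ and
$|\nabla^3\rho[h]|_\op\le K|h|$. No higher derivative enters any estimate.

\subsection{Derivatives of the statistic}

A dot denotes the derivative in a direction $B\in\R^{p\times n}$. We write, for
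instance, $\dot r[B]$ when the direction needs to be specified.

\begin{lemma}[Gradient and Hessian]\label{lem:derivatives}
We have
\begin{equation}\label{eq:first}
    \dot\theta[B]=-\frac1nG\big(Bs+XDB^\top\theta\big),
    \qquad
    \nabla F=-\frac1{\sqrt n}\big(ys^\top+\theta(Dq)^\top\big),
\end{equation}
and
\begin{equation}\label{eq:second}
    \sqrt n\,|\dot\theta[B]|_X+|\dot r[B]|\le C\lambda^c|B|,
    \qquad
    |HB|\le\frac{C\lambda^c}{\sqrt n}\big(|B|+|q\odot\dot r[B]|\big).
\end{equation}
Consequently $|\nabla F|+|H|_\op\le C\lambda^c$ and $\sigma\le C$.
\end{lemma}

\begin{proof}
Differentiating $\frac1nXs+\nabla\rho(\theta)=0$ gives the formula for
$\dot\theta$. Taking its scalar product with $\sqrt n\,u$ gives the formula for
$\nabla F$. The first bound in~\eqref{eq:second} follows from
Lemma~\ref{lem:linear}, \eqref{eq:basic}, and
$\dot r=B^\top\theta+X^\top\dot\theta$.

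Next, differentiate $G^{-1}y=u$:
\[
    G^{-1}\dot y
    =-\frac1nBDq-\nabla^3\rho(\theta)[\dot\theta]\,y
    -\frac1nX\big(DB^\top y+\dot Dq\big).
\]
Here $|\dot Dq|\le K|q\odot\dot r|$. Since $\dot q=B^\top y+X^\top\dot y$,
Lemma~\ref{lem:linear} yields
\[
    \sqrt n\,|\dot y|_X+|\dot q|\le C\lambda^c\big(|B|+|q\odot\dot r|\big).
\]
The bound on $HB$ now follows from~\eqref{eq:basic} and
\[
    -\sqrt n\,HB
    =\dot ys^\top+y(D\dot r)^\top+\dot\theta(Dq)^\top
    +\theta(\dot Dq+D\dot q)^\top .
\]
For the last claims, use $|q|_\infty\le C\lambda^3\sqrt n$, the Poincar\'e
inequality for $X$, and~\eqref{eq:lambda}.
\end{proof}

Bounding $|q\odot\dot r|$ by $|q|_\infty|\dot r|$ would cost a power of
$\log n$. The next section provides what is needed to avoid this step.

\section{Leave-one-out estimates}\label{sec:loo}

Let $X_{-i}$ be $X$ with its $i$th column set to zero. It again satisfies
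Assumption~\ref{ass:data}. A subscript $-i$ means that a quantity is evaluated
at $X_{-i}$, so that it does not depend on $x_i$. Define
\begin{gather*}
    \pi^{(i)}=n^{-1/2}X_{-i}^\top G_{-i}x_i\in\R^n,
    \qquad
    \omega_i=1+|x_i^\top\theta_{-i}|+|x_i^\top y_{-i}|,\\
    \Lambda_i=\lambda+n^{-1/4}|\pi^{(i)}|_4+n^{-1/2}|\pi^{(i)}\odot q_{-i}| .
\end{gather*}
By Lemma~\ref{lem:linear}, the linear map $x_i\mapsto\pi^{(i)}$ has operator
norm at most $K\lambda_{-i}^2$. Lemma~\ref{lem:data}, \eqref{eq:basic} and
Minkowski's inequality therefore give
\begin{equation}\label{eq:moments}
    \E_i\big[(\omega_i+\Lambda_i-\lambda)^k\big]^{1/k}\le C_k\lambda_{-i}^c,
    \qquad
    \Norm{\omega_i}_{L^k}+\Norm{\Lambda_i}_{L^k}\le C_k .
\end{equation}

\subsection{Deleting one column}

\begin{lemma}[Deterministic leave-one-out bounds]\label{lem:loo}
For every $X$ and every $i$, with $\Omega_i=C\Lambda_i^c\,\omega_i^2$:
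\begin{enumerate}
    \item[(i)] $|\theta-\theta_{-i}|_X+|y-y_{-i}|_X\le\Omega_i/\sqrt n$;
    \item[(ii)] $|q_i|\le\Omega_i$ and
    $|\nabla_iF|+|\nabla F-(\nabla F)_{-i}|\le\Omega_i/\sqrt n$;
    \item[(iii)] if $B_i=0$, then
    $|x_i^\top\dot\theta[B]|
    \le|x_i^\top\dot\theta_{-i}[B]|+\Omega_i|B|/\sqrt n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\pi=\pi^{(i)}$ and $\omega=\omega_i$, and let $a\lesssim b$ mean
$a\le C\Lambda_i^cb$. Note that
\begin{equation}\label{eq:pi}
    |\pi\odot\pi|+|\pi\odot q_{-i}|+|\pi|+|q_{-i}|\lesssim\sqrt n,
\end{equation}
because $|\pi\odot\pi|=|\pi|_4^2$ and $|\pi|\le n^{1/4}|\pi|_4$.

\emph{Step 1: the minimizer.} We use the approximation of~\cite{EKetal,EK}. Put
$z=x_i^\top\theta_{-i}$ and $\gamma=\frac1nx_i^\top G_{-i}x_i\ge0$. Let $\zeta$
be the unique solution of $\zeta+\gamma L_i'(\zeta)=z$, and set
\[
    \tilde s=L_i'(\zeta),\qquad \eta=-\frac{\tilde s}nG_{-i}x_i .
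\]
Then $x_i^\top(\theta_{-i}+\eta)=\zeta$. By the mean value theorem,
$\tilde s=L_i'(z)+\alpha x_i^\top\eta$ for some value $\alpha$ of $L_i''$. Hence
$|\tilde s|=|L_i'(z)|/(1+\alpha\gamma)\le K\omega$ and
\[
    \Big(G_{-i}^{-1}+\frac\alpha nx_ix_i^\top\Big)\eta=-\frac1nL_i'(z)x_i .
\]
The matrix on the left is admissible, so $|\eta|_X\lesssim\omega/\sqrt n$.

Since $\tilde sx_i/n=-G_{-i}^{-1}\eta$, Taylor's formula gives
\[
    \nabla\Psi_X(\theta_{-i}+\eta)
    =\nabla\Psi_{X_{-i}}(\theta_{-i}+\eta)-\nabla\Psi_{X_{-i}}(\theta_{-i})
    -G_{-i}^{-1}\eta
    =\xi+\frac1nXa,
\]
where $|\xi|\le K|\eta|^2$, $a_i=0$, and $|a_m|\le K(x_m^\top\eta)^2$ for
$m\ne i$. As $X_{-i}^\top\eta=-\tilde s\pi/\sqrt n$, we get
$|a|\lesssim\omega^2/\sqrt n$. Set $\delta=\theta-\theta_{-i}$ and
$v=X_{-i}^\top\delta$. Lemma~\ref{lem:linear}, applied with an averaged Hessian,
gives $|\delta-\eta|_X\lesssim\omega^2/n$. Thus
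$|v+\tilde s\pi/\sqrt n|\lesssim\omega^2/\sqrt n$. With~\eqref{eq:pi}, we
conclude that
\begin{equation}\label{eq:delta}
    |\delta|_X\lesssim\omega^2/\sqrt n,
    \qquad
    |v\odot\pi|+|v\odot q_{-i}|\lesssim\omega^2 .
\end{equation}

\emph{Step 2: the inverse Hessian.} Let
$Q=G_{-i}^{-1}+\frac1nD_{ii}x_ix_i^\top$, which is admissible, and
\[
    E=G^{-1}-Q
    =\frac1nX_{-i}(D-D_{-i})X_{-i}^\top
    +\nabla^2\rho(\theta)-\nabla^2\rho(\theta_{-i}).
\]
For $m\ne i$ we have $|(D-D_{-i})_{mm}|\le K|v_m|$. So Lemma~\ref{lem:linear}
gives, for every $h$,
\begin{equation}\label{eq:E}
    |GEh|_X\lesssim n^{-1/2}|v\odot X_{-i}^\top h|+|\delta|\,|h| .
\end{equation}
The same lemma gives $|Gx_i|_X+|Q^{-1}x_i|_X\lesssim\sqrt n$. Now
\[
    y-y_{-i}=-GEy_{-i}-\frac1nD_{ii}(x_i^\top y_{-i})Gx_i ,
\]
so (i) follows from~\eqref{eq:delta} and~\eqref{eq:E}. Next, put
\[
    g=Q^{-1}x_i=\beta G_{-i}x_i,\qquad\beta=(1+D_{ii}\gamma)^{-1}\in(0,1].
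\]
Then $Gx_i-g=-GEg$ and $X_{-i}^\top g=\beta\sqrt n\,\pi$. Using~\eqref{eq:delta}
and~\eqref{eq:E} again,
\begin{equation}\label{eq:Gx}
    |Gx_i-g|_X\lesssim\omega^2 .
\end{equation}

\emph{Step 3: proof of (ii).} With $e_i$ the $i$th basis vector of $\R^n$,
\[
    r-r_{-i}=X^\top\delta+ze_i,\qquad
    q-q_{-i}=X^\top(y-y_{-i})+(x_i^\top y_{-i})e_i .
\]
The $i$th entry of $q_{-i}$ is zero, so
$|(D-D_{-i})q_{-i}|\le K|v\odot q_{-i}|$. Therefore
\begin{equation}\label{eq:sq}
    |s-s_{-i}|+|q-q_{-i}|+|Dq-D_{-i}q_{-i}|\lesssim\omega^2 .
\end{equation}
The $i$th entry of $s_{-i}$ is $L_i'(0)$, so $|s_i|+|q_i|\lesssim\omega^2$.
Inserting these bounds, (i) and~\eqref{eq:basic} in the
formula~\eqref{eq:first} for $\nabla F$ proves (ii).

\emph{Step 4: proof of (iii).} Since $B_i=0$, formula~\eqref{eq:first} reads
\[
    x_i^\top\dot\theta[B]
    =-\frac1n(Gx_i)^\top\big(Bs+X_{-i}DB^\top\theta\big).
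\]
By~\eqref{eq:Gx} and~\eqref{eq:basic}, replacing $Gx_i$ with $g$ causes an error
$\lesssim\omega^2|B|/\sqrt n$. It leaves
\[
    -\frac1ng^\top Bs-\frac\beta{\sqrt n}\pi^\top DB^\top\theta .
\]
Now replace $s$, $\theta$ and $D$ in turn by $s_{-i}$, $\theta_{-i}$ and
$D_{-i}$. The three errors are at most $|B|$ times
\[
    \frac1n|g|\,|s-s_{-i}|,\qquad
    \frac K{\sqrt n}|\pi|\,|\delta|,\qquad
    \frac K{\sqrt n}|v\odot\pi|\,|\theta_{-i}| .
\]
Each of these is $\lesssim\omega^2/\sqrt n$, by~\eqref{eq:pi},
\eqref{eq:delta} and~\eqref{eq:sq}. What remains is
$\beta x_i^\top\dot\theta_{-i}[B]$.
\end{proof}

Combining (ii) with~\eqref{eq:moments} and Lemma~\ref{lem:data}, and using that
$\Delta_i$ annihilates $(\nabla F)_{-i}$, we obtain
\begin{equation}\label{eq:increments}
    \Norm{q_i}_{L^k}\le C_k,\qquad
    \Norm{\Delta_iF}_{L^k}+\Norm{\Delta_i\nabla F}_{L^k}\le C_kn^{-1/2}.
\end{equation}

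\subsection{An event of high probability}

Below, $\omega_m(X_{-i})$ denotes the function $\omega_m$ evaluated at $X_{-i}$.

\begin{lemma}[Stability of the weights]\label{lem:event}
There is a constant $C_0$, depending only on $K$, such that the event
\[
    \cA=\big\{\Lambda_m\le C_0\text{ for all }m\big\}
    \cap\big\{|\omega_m-\omega_m(X_{-i})|\le1\text{ for all }m\ne i\big\}
\]
satisfies $\PP(\cA^c)\le C_kn^{-k}$ for every $k$.
\end{lemma}

\begin{proof}
Put $\nu_m=\Lambda_m-\lambda$. As a function of $x_m$, it is Lipschitz with
constant at most
\[
    K\lambda_{-m}^2\big(n^{-1/4}+n^{-1/2}|q_{-m}|_\infty\big).
\]
By~\eqref{eq:increments} applied to $X_{-m}$, we have
$\Norm{|q_{-m}|_\infty}_{L^k}\le C_kn^{1/k}$. Lemma~\ref{lem:data} then gives
$\Norm{\Delta_m\nu_m}_{L^k}\le C_kn^{-1/4}$ for $k\ge4$. Also
$\E_m\nu_m\le C\lambda^c$ by~\eqref{eq:moments}.

Next, with the subscript $-m,-i$ indicating that both columns are deleted,
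\[
    |\omega_m-\omega_m(X_{-i})|
    \le|x_m^\top(\theta_{-m}-\theta_{-m,-i})|+|x_m^\top(y_{-m}-y_{-m,-i})| .
\]
The two differences in parentheses do not depend on $x_m$. By
Lemma~\ref{lem:loo}(i) applied to $X_{-m}$, they have $L^k$ norm at most
$C_kn^{-1/2}$. Hence so does the left side.

Markov's inequality, \eqref{eq:lambda} and a union bound now show that
$|\lambda-\E\lambda|$, all $|\Delta_m\nu_m|$ and all
$|\omega_m-\omega_m(X_{-i})|$ are at most $1$, outside an event of probability
at most $C_kn^{2-k/4}$. These bounds imply $\cA$ for a suitable $C_0$, and $k$
is arbitrary.
\end{proof}

On $\cA$, all powers of $\lambda$ and $\Lambda_i$ in
Lemmas~\ref{lem:derivatives} and~\ref{lem:loo} are bounded by a constant.

\section{Sensitivity analysis along the martingale fields}\label{sec:sens}

\subsection{Exponential weights}

Set $\bar\omega_i=\omega_i\one_{\{\lambda_{-i}\le C_0\}}$, which equals
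$\omega_i$ on $\cA$. By~\eqref{eq:basic}, $\bar\omega_i$ is $C$-Lipschitz in
$x_i$ and $\E_i\bar\omega_i\le C$. Fix $\epsilon\in(0,1]$, depending only on
$K$, such that $\epsilon\bar\omega_i$ is $(8\sqrt K)^{-1}$-Lipschitz in $x_i$.
By Lemma~\ref{lem:data},
\begin{equation}\label{eq:exp}
    \E_i\,e^{8\epsilon\bar\omega_i}\le C .
\end{equation}
Apply Lemma~\ref{lem:agmon} in the variable $x_i$, with
$\psi=\epsilon\bar\omega_i/2$. It gives
$\E_i[e^{\epsilon\bar\omega_i}|w_i|^2]\le C(\E_id_i^4)^{1/2}$. Together
with~\eqref{eq:mass} and~\eqref{eq:increments}, this yields
\begin{equation}\label{eq:weighted}
    \E\big[e^{\epsilon\bar\omega_i}|w_i|^2\mid t\big]\le\frac Cn,
    \qquad
    \E|w^J|^2\le C\min(\sigma^2,|J|).
\end{equation}

\subsection{Variation of the predictions}

The next lemma is the step that removes the powers of $\log n$. It says that
$\dot r[w^J]$ does not concentrate on the indices where $\omega_m$ is large.

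\begin{lemma}[Weighted variation of the predictions]\label{lem:key}
For every interval $J\subset(0,1)$,
\[
    \sum_{m=1}^n\E\big[\one_\cA\,e^{\epsilon\omega_m}\,\dot r_m[w^J]^2\big]
    \le C|J| .
\]
\end{lemma}

\begin{proof}
Fix $m$ and write $B=w^J$. Let $B'$ and $B''$ have zero $m$th column, and
columns $B_i'=\E_mB_i$ and $B_i''=\Delta_mB_i$ for $i\ne m$. The map $\dot r_m$
is linear. On $\cA$, \eqref{eq:second} gives
\[
    |\dot r_m[B]|\le C|B_m|+|x_m^\top\dot\theta[B']|+C|B''| .
\]
We show that each of the three terms contributes at most $C|J|/n$.

For the first term, this is~\eqref{eq:weighted}, since $\PP(t_m\in J)=|J|$.

For the second, put $h=\dot\theta_{-m}[B']\one_{\{\lambda_{-m}\le C_0\}}$.
Neither $B'$ nor $h$ depends on $x_m$, and $|h|\le C|B'|/\sqrt n$
by~\eqref{eq:second}. On $\cA$, Lemma~\ref{lem:loo}(iii) gives
\[
    |x_m^\top\dot\theta[B']|\le|x_m^\top h|+C\bar\omega_m^2|B'|/\sqrt n .
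\]
Integrate over $x_m$, using~\eqref{eq:exp} and the Cauchy--Schwarz inequality.
The contribution is at most $C\E|B'|^2/n\le C\E|B|^2/n\le C|J|/n$.

For the third term, define
\[
    \Xi_i=\exp\big(\epsilon\,\bar\omega_m(X_{-i})\big)\quad(i\ne m),
    \qquad
    \Xi=\max_{i\ne m}\Xi_i .
\]
The variable $\Xi_i$ does not depend on $x_i$, and $\Norm{\Xi_i}_{L^4}\le C$
by~\eqref{eq:exp} applied to $X_{-i}$. On $\cA$, the ratio
$\Xi_i/e^{\epsilon\omega_m}$ lies in $[e^{-1},e]$. Hence
$\Xi\le e^{1+\epsilon\bar\omega_m}+\one_{\cA^c}\sum_{i\ne m}\Xi_i$, and
Lemma~\ref{lem:event} gives $\Norm{\Xi}_{L^2}\le C$. Moreover,
\[
    \E\big[\one_\cA e^{\epsilon\omega_m}|B''|^2\big]
    \le e\sum_{i\ne m}\E\big[\one_{\{t_i\in J\}}\,\Xi_i\,|\Delta_mw_i|^2\big].
\]

For $S\subset[n]$, let $\E^S$ denote integration over the columns outside $S$.
Put $S_\tau=\{l:t_l\le\tau\}$ and $Y_i=|\Delta_m\nabla_iF|^2$. Since
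$\Delta_mw_i=\cR_i\Delta_mF_i$, the bound in~\eqref{eq:R}, the Poincar\'e
inequality and Jensen's inequality give
\[
    \E_i|\Delta_mw_i|^2
    \le K^2\,\E_i|\nabla_i\Delta_mF_i|^2
    \le K^2\,\E_i\E^{S_{t_i}}Y_i .
\]
We use that $\Xi_i$ does not depend on $x_i$, and that $\E^S$ is self-adjoint,
to get
\[
    \E\big[\one_{\{t_i\in J\}}\Xi_i|\Delta_mw_i|^2\big]
    \le K^2\,\E\big[\one_{\{t_i\in J\}}\big(\E^{S_{t_i}}\Xi_i\big)Y_i\big]
    =K^2\int_J\E\big[\big(\E^{S_\tau}\Xi_i\big)Y_i\big]\,d\tau .
\]
The equality holds because $\E^S\Xi_i$ depends on $S$ only through
$S\setminus\{i\}$. Now bound $\Xi_i$ by $\Xi$ and sum over $i$. By the
Cauchy--Schwarz inequality and~\eqref{eq:increments}, the result is at most
\[
    K^2|J|\,\Norm{\Xi}_{L^2}\Norm{\Delta_m\nabla F}_{L^4}^2\le C|J|/n .
    \qedhere
\]
\end{proof}

\subsection{Conclusion}

\begin{corollary}[Bounds on $R$, $A$ and $\Gamma$]\label{cor:terms}
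If $\sigma>0$ and $\cA$ is the event of Lemma~\ref{lem:event}, then
\[
    R\le\frac Cn,\qquad
    A^2\le\frac{C\ell_\sigma^4\sigma^2}n,\qquad
    \Gamma(J)^2\le\frac{C\ell_\sigma^4}n\min(\sigma^2,|J|).
\]
\end{corollary}

\begin{proof}
The bound on $R$ follows from $|\nabla F|+|H|_\op\le C\lambda^c$,
\eqref{eq:lambda}, \eqref{eq:increments} and Lemma~\ref{lem:event}.

For the other two, we use the inequality
\begin{equation}\label{eq:split}
    z^4\le C\big(\ell_\sigma^4+\sigma^2e^{\epsilon z}\big),\qquad z\ge0 .
\end{equation}
It is clear if $z\le4\ell_\sigma/\epsilon$. Otherwise
$z^4\le Ce^{\epsilon z/2}\le Ce^{-2\ell_\sigma}e^{\epsilon z}
\le C\sigma^2e^{\epsilon z}$.

On $\cA$, Lemma~\ref{lem:loo}(ii) gives $|\nabla_iF|^2\le C\omega_i^4/n$.
By~\eqref{eq:split}, \eqref{eq:mass} and~\eqref{eq:weighted},
\[
    A^2\le\frac Cn\sum_i
    \E\big[(\ell_\sigma^4+\sigma^2e^{\epsilon\bar\omega_i})|w_i|^2\big]
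    \le\frac{C\ell_\sigma^4\sigma^2}n .
\]
On $\cA$ we also have $q_m^2\le C\omega_m^4$ and $|\dot r[B]|\le C|B|$.
Therefore \eqref{eq:second} and~\eqref{eq:split} give
\[
    \Gamma(J)^2
    \le\frac Cn\Big(\ell_\sigma^4\,\E|w^J|^2
    +\sigma^2\sum_m
    \E\big[\one_\cA e^{\epsilon\omega_m}\dot r_m[w^J]^2\big]\Big).
\]
Apply~\eqref{eq:weighted} and Lemma~\ref{lem:key}, and note that
$\sigma^2|J|\le C\min(\sigma^2,|J|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:smooth} we may assume that $F$ is regular, and $\sigma\le C$
was shown in Lemma~\ref{lem:derivatives}. The sum of the two distances never
exceeds $3$, so we may assume that $\sigma\ge n^{-1/2}$. Then
$R\le C\sigma/\sqrt n$.

At most $C\ell_\sigma$ intervals $I\in\mathcal I$ are longer than $\sigma^2$,
and the lengths of the others decrease geometrically. Hence
\[
    \sum_{I\in\mathcal I}\min(\sigma,|I|^{1/2})\le C\sigma\ell_\sigma .
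\]
Theorem~\ref{thm:stein} and Corollary~\ref{cor:terms} now give
\[
    \dTV(W,\cN)+d_W(W,\cN)
    \le\frac C{\sigma^2}\cdot\frac{\ell_\sigma^3\,\sigma}{\sqrt n}.
    \qedhere
\]
\end{proof}

\appendix

\section{Proof of Theorem~\ref{thm:stein}}\label{app:stein}

Let $Z^-$ and $Z^+$ be the matrices with columns
\[
    Z_j^-=\sum_{i:\,t_i<t_j}H_{ji}w_i,\qquad
    Z_j^+=\sum_{i:\,t_i>t_j}H_{ji}w_i .
\]
We first prove a bound for each fixed order, and then average it.

\begin{lemma}[Bound for a fixed order]\label{lem:fixed}
Fix $t$ with distinct entries, and take expectations over $X$ only. Let $A_t$ be
defined as $A$, with this convention. Then
\[
    \dTV(W,\cN)+d_W(W,\cN)
    \le\frac C{\sigma^2}
    \Big(A_t+\Norm{\one_\cA Z^-}_{L^2}+\Norm{\one_\cA Z^+}_{L^2}+R\Big).
\]
\end{lemma}

\begin{proof}
Relabel the columns so that $t_1<\dots<t_n$, and let $\cF_i$ be generated by
$x_1,\ldots,x_i$. Then $w_i$ is $\cF_i$-measurable. Since $F$ is regular,
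derivatives in one column commute with integration over the others. Put
\[
    T=\sum_i\ip{\nabla_iF}{w_i}.
\]
If $f$ is $C^1$ with bounded derivative, then~\eqref{eq:R} gives
\[
    \E[Wf(W)]=\frac1\sigma\sum_i\E\big[\Cov_i(d_i,f(W))\big]
    =\frac1{\sigma^2}\E[Tf'(W)].
\]
The Stein equation $f'(z)-zf(z)=h(z)-\E h(\cN)$ has a $C^1$ solution with
$|f'|\le2$ if $h$ is continuous with values in $[0,1]$, and with $|f'|\le1$ if
$h$ is $1$-Lipschitz~\cite[Lemma~2.4]{CGS}. Therefore
\[
    \dTV(W,\cN)+d_W(W,\cN)\le3\sigma^{-2}\,\E|T-\sigma^2| .
\]

We have $\nabla_iF=\nabla_iF_i+\sum_{j>i}\nabla_id_j$. Set
\[
    U_i=\ip{\nabla_iF_i}{w_i},\qquad
    V=\sum_i\Var_i(F_i),\qquad
    M_j=\sum_{i<j}\ip{\nabla_id_j}{w_i}.
\]
By~\eqref{eq:R}, $\E_iU_i=\Var_i(F_i)$. Also $\E V=\sum_i\E d_i^2=\sigma^2$.
Thus
\[
    T-\sigma^2=\sum_i\Delta_iU_i+(V-\E V)+\sum_jM_j .
\]
We bound the three parts in $L^1$. The errors on $\cA^c$ are handled with
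$\E_i|w_i|^2\le K\E_id_i^2$ and
$\Norm{d_i}_{L^4}\le\Norm{\Delta_iF}_{L^4}$.

\emph{First part.} We have $U_i=\E[\ip{\nabla_iF}{w_i}\mid\cF_i]$. Write
$U_i=U_i'+U_i''$ by inserting $\one_\cA$ and $\one_{\cA^c}$ in this conditional
expectation. The $\Delta_iU_i'$ are martingale increments, so their sum has
$L^2$ norm at most $A_t$. The other terms satisfy
\[
    \sum_i\E|\Delta_iU_i''|
    \le2\sum_i\Norm{w_i}_{L^2}\Norm{\one_{\cA^c}\nabla F}_{L^2}\le CR .
\]

\emph{Second part.} The variable $\Var_i(F_i)$ depends only on
$x_1,\ldots,x_{i-1}$. For $j<i$, \eqref{eq:R} gives
\[
    \nabla_j\Var_i(F_i)=2\Cov_i(\nabla_jF_i,F_i)
    =2\,\E[H_{ji}w_i\mid\cF_{i-1}].
\]
Hence $\nabla_j\E[V\mid\cF_j]=2\,\E[Z_j^+\mid\cF_j]$. Applying the Poincar\'e
inequality to each martingale increment of $V$, we obtain
\[
    \Var V\le4K\sum_j\Norm{\E[Z_j^+\mid\cF_j]}_{L^2}^2 .
\]
Split $Z_j^+$ according to $\cA$. For $j<i$, we may integrate over $x_i$ first,
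so that
\[
    \Norm{\E[\one_{\cA^c}H_{ji}w_i\mid\cF_j]}_{L^2}
    \le\Norm{\E_i\big[\one_{\cA^c}|H|_\op|w_i|\big]}_{L^2}
    \le\sqrt K\Norm{\one_{\cA^c}|H|_\op}_{L^4}\Norm{d_i}_{L^4}.
\]
Therefore $\sqrt{\Var V}\le C(\Norm{\one_\cA Z^+}_{L^2}+R)$.

\emph{Third part.} The fields $w_i$ with $i<j$ do not depend on $x_j$. So the
$M_j$ are martingale increments, and $\nabla_jM_j=\E[Z_j^-\mid\cF_j]$. By the
Poincar\'e inequality,
\[
    S^2:=\sum_j\E_jM_j^2\le K\sum_j\E\big[|Z_j^-|^2\mid\cF_{j-1}\big].
\]
We recall the classical bound $\E|\sum_jM_j|\le3\E S$ (see~\cite{BG}). To check
it, stop the martingale just before its predictable variation exceeds $z^2$.
This gives
\[
    \PP\Big(\Big|\sum_jM_j\Big|>z\Big)\le\PP(S>z)+z^{-2}\E\min(S^2,z^2),
\]
and it remains to integrate over $z>0$.

Now split $Z_j^-$ according to $\cA$. We have
$|Z_j^-|\le|H|_\op\sum_{i<j}|w_i|$, and the last sum is $\cF_{j-1}$-measurable.
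Hence
\[
    \E S\le\sqrt K\Norm{\one_\cA Z^-}_{L^2}
    +\sqrt K\sum_j\sum_{i<j}\Norm{w_i}_{L^2}\Norm{\one_{\cA^c}|H|_\op}_{L^2}
    \le C\big(\Norm{\one_\cA Z^-}_{L^2}+R\big).
    \qedhere
\]
\end{proof}

The matrices $Z^\pm$ come from triangular truncations of $H$. For a fixed order,
such a truncation can increase the operator norm by a factor of order $\log n$.
The random order avoids this loss.

\begin{lemma}[Averaging over the order]\label{lem:order}
With expectations taken over both $X$ and $t$,
\[
    \Norm{\one_\cA Z^\pm}_{L^2}
    \le\sqrt2\sum_{I\in\mathcal I}\sup_{J\subset I}\Gamma(J).
\]
\end{lemma}

\begin{proof}
Almost surely $Z^-=\sum_{I\in\mathcal I}Z^I$, where
$Z_j^I=(Hw^{I\cap(0,t_j)})_j$. Fix $I$. If $t_j\notin I$, then $Z_j^I$ equals
$0$ or $(Hw^I)_j$. These indices contribute at most $\Gamma(I)^2$ to
$\Norm{\one_\cA Z^I}_{L^2}^2$.

For $\tau\in I$, put $J_\tau=I\cap(0,\tau)$. The field $w_i$ depends on $t$ only
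through the set $\{l:t_l<t_i\}$. So $w^{J_\tau}$ does not change when $t_j$
varies in $[\tau,1)$. It follows that
\[
    \E\big[\one_\cA|Z_j^I|^2\mid t_j=\tau\big]
    =\frac1{1-\tau}\,
    \E\big[\one_\cA\one_{\{t_j\ge\tau\}}|(Hw^{J_\tau})_j|^2\big].
\]
Sum over $j$ and integrate over $\tau\in I$. Since $1-\tau\ge|I|$ on $I$, the
indices with $t_j\in I$ contribute at most
\[
    \int_I\frac{\Gamma(J_\tau)^2}{1-\tau}\,d\tau
    \le\sup_{J\subset I}\Gamma(J)^2 .
\]
The triangle inequality over $I$ proves the claim for $Z^-$.

For $Z^+$, take $J_\tau=I\cap(\tau,1)$. Then $w^{J_\tau}$ does not change when
$t_j$ varies in $(0,\tau]$, and $\tau\ge|I|$ on $I$. The same argument applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stein}]
The left side in Lemma~\ref{lem:fixed} does not depend on $t$. Average over $t$,
and apply Jensen's inequality and Lemma~\ref{lem:order}.
\end{proof}

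\section{Vector fields from the Poincar\'e inequality}\label{app:fields}

Let $\mu$ be a probability measure on $\R^p$ that satisfies the Poincar\'e
inequality with constant $K$. In this appendix, expectations are with respect to
$\mu$, and $\|\cdot\|_k$ is the norm of $L^k(\mu)$. Let $\mathcal P$ be the
space of $C^1$ functions whose gradient has polynomial growth. Let $\mathcal H$
be the closure of $\{\nabla f:f\in\mathcal P\}$ in $L^2(\mu;\R^p)$. The first
lemma is the argument of~\cite{CFP}.

\begin{lemma}[Gradient representation of covariances]\label{lem:field}
For each $g\in L^2(\mu)$ there is a unique $\cR g\in\mathcal H$ such that
$\Cov(g,f)=\E\ip{\cR g}{\nabla f}$ for all $f\in\mathcal P$. The map $\cR$ is
linear, and $\|\cR g\|_2^2\le K\Var g$.
\end{lemma}

\begin{proof}
We have $|\Cov(g,f)|\le\sqrt{K\Var g}\,\|\nabla f\|_2$. So
$\nabla f\mapsto\Cov(g,f)$ is well defined and extends to a bounded functional
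on $\mathcal H$. Apply the Riesz representation theorem.
\end{proof}

The operator $\cR_i$ in~\eqref{eq:R} is the tensor product of the operator $\cR$
for the law of $x_i$ with the identity in the other variables. In particular,
it commutes with $\E_m$ for $m\ne i$.

The Poincar\'e inequality only places $\cR g$ in $L^2$, so H\"older's inequality
cannot absorb an unbounded weight. The next lemma takes its place.

\begin{lemma}[Weighted estimate]\label{lem:agmon}
If $\psi\ge0$ is $(8\sqrt K)^{-1}$-Lipschitz and $\E g=0$, then
\[
    \|e^\psi\cR g\|_2\le6\sqrt K\,\|e^\psi\|_4\|g\|_4 .
\]
\end{lemma}

\begin{proof}
By truncation, mollification and monotone convergence, we may assume that $\psi$
is bounded and $C^1$. Write $w=\cR g$, and choose centered $\phi_k\in\mathcal P$
with $\nabla\phi_k\to w$ in $L^2$. By the Poincar\'e inequality, $\phi_k$
converges in $L^2$ to some $\phi$ with
$\|\phi\|_2\le\sqrt K\|w\|_2\le K\|g\|_2$. Put
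\[
    a=\|e^\psi w\|_2,\qquad b=\|e^\psi\|_4\|g\|_4 .
\]
Take $f=e^{2\psi}\phi_k$ in Lemma~\ref{lem:field} and let $k\to\infty$. This
gives
\[
    a^2=\E[e^{2\psi}\phi g]-2\,\E\big[e^{2\psi}\phi\ip{\nabla\psi}{w}\big]
    \le\|e^\psi\phi\|_2\Big(b+\frac a{4\sqrt K}\Big).
\]
The Poincar\'e inequality for $e^\psi\phi_k$ gives, in the limit,
\[
    \|e^\psi\phi\|_2
    \le|\E[e^\psi\phi]|+\sqrt K\,a+\tfrac18\|e^\psi\phi\|_2 .
\]
Since $|\E[e^\psi\phi]|\le Kb$, we get $\|e^\psi\phi\|_2\le2Kb+2\sqrt K\,a$.
Substituting this above yields $a^2\le4Kb^2+5\sqrt K\,ab$, and hence
$a\le6\sqrt K\,b$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALPT}
R.~Adamczak, A.~E. Litvak, A.~Pajor, and N.~Tomczak-Jaegermann.
Sharp bounds on the rate of convergence of the empirical covariance matrix.
\emph{C. R. Math. Acad. Sci. Paris}, 349:195--200, 2011.

\bibitem{Agmon}
S.~Agmon.
\emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic
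Equations}. Princeton University Press, 1982.

\bibitem{BSZ}
P.~C. Bellec, Y.~Shen, and C.-H. Zhang.
Asymptotic normality of robust M-estimators with convex penalty.
\emph{Electron. J. Stat.}, 16, 2022.

\bibitem{BL}
S.~Bobkov and M.~Ledoux.
Poincar\'e's inequalities and Talagrand's concentration phenomenon for the
exponential distribution.
\emph{Probab. Theory Related Fields}, 107:383--400, 1997.

\bibitem{BG}
D.~L. Burkholder and R.~F. Gundy.
Extrapolation and interpolation of quasi-linear operators on martingales.
\emph{Acta Math.}, 124:249--304, 1970.

\bibitem{Cha08}
S.~Chatterjee.
A new method of normal approximation.
\emph{Ann. Probab.}, 36:1584--1610, 2008.

\bibitem{Cha09}
S.~Chatterjee.
Fluctuations of eigenvalues and second order Poincar\'e inequalities.
\emph{Probab. Theory Related Fields}, 143:1--40, 2009.

\bibitem{CGS}
L.~H.~Y. Chen, L.~Goldstein, and Q.-M. Shao.
\emph{Normal Approximation by Stein's Method}. Springer, 2011.

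\bibitem{CFP}
T.~A. Courtade, M.~Fathi, and A.~Pananjady.
Existence of Stein kernels under a spectral gap, and discrepancy bounds.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 55:777--790, 2019.

\bibitem{DM}
D.~Donoho and A.~Montanari.
High dimensional robust M-estimation: asymptotic variance via approximate
message passing.
\emph{Probab. Theory Related Fields}, 166:935--969, 2016.

\bibitem{EK}
N.~El Karoui.
On the impact of predictor geometry on the performance on high-dimensional
ridge-regularized generalized robust regression estimators.
\emph{Probab. Theory Related Fields}, 170:95--175, 2018.

\bibitem{EKetal}
N.~El Karoui, D.~Bean, P.~J. Bickel, C.~Lim, and B.~Yu.
On robust regression with high-dimensional predictors.
\emph{Proc. Natl. Acad. Sci. USA}, 110:14557--14562, 2013.

\bibitem{HeShao}
X.~He and Q.-M. Shao.
On parameters of increasing dimensions.
\emph{J. Multivariate Anal.}, 73:120--135, 2000.

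\bibitem{Huber}
P.~J. Huber.
The behavior of maximum likelihood estimates under nonstandard conditions.
In \emph{Proc. Fifth Berkeley Symp. Math. Statist. Probab.}, volume~1, pages
221--233, 1967.

\bibitem{LBE}
L.~Lei, P.~J. Bickel, and N.~El Karoui.
Asymptotics for high dimensional regression M-estimates: fixed design results.
\emph{Probab. Theory Related Fields}, 172:983--1079, 2018.

\bibitem{Louart}
C.~Louart.
A central limit theorem for regularized M-estimators.
arXiv:2608.15034, 2026.

\bibitem{Portnoy}
S.~Portnoy.
Asymptotic behavior of M estimators of $p$ regression parameters when $p^2/n$ is
large; II. Normal approximation.
\emph{Ann. Statist.}, 13:1403--1417, 1985.

\bibitem{SC}
P.~Sur and E.~J. Cand\`es.
A modern maximum-likelihood theory for high-dimensional logistic regression.
\emph{Proc. Natl. Acad. Sci. USA}, 116:14516--14525, 2019.

\bibitem{ZLTL}
T.~Zhang, C.~Louart, M.~Tiomoko, and Z.~Liao.
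An asymptotic one-sample surrogate for non-Gaussian ERM with general convex
regularization.
arXiv:2611.27754, 2026.

\end{thebibliography}

\end{document}
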